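\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cxi{\mathbf{i}}
\newcommand{\oM}{\overline{M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cS}{\mathcal{S}}

\title[The quantum DR potential of the elliptic curve]{A short computation of the quantum double ramification potential of the elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Rossi, Shadrin and Singh for the quantum double ramification hierarchy of the elliptic curve. All the intersection numbers involved, including the $\lambda_{g-1}$ integrals of Oberdieck and Pixton, are computed from one relation, which expresses the commutativity of the Hamiltonians. The proof uses no quasimodularity of Gromov-Witten classes, no holomorphic anomaly equation, no degeneration of the elliptic curve, and no previously known Hodge integral in genus greater than two.
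\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Buryak and Rossi \cite{BR16} attach a family of commuting quantum Hamiltonians to a cohomological field theory by intersecting it with double ramification (DR) cycles and Hodge classes. The whole family can be recovered from one local functional, the DR potential. For the Gromov-Witten theory of an elliptic curve $E$, Rossi, Shadrin and Singh \cite{RSS25} found this potential in closed form, in terms of Eisenstein series, two bosonic fields and two fermionic fields.

Their proof has two parts. The integrals with $\lambda_{g-2}$ vanish by an argument with principal divisors on rubber maps to $E\times\mathbb{P}^1$. The integrals with $\lambda_{g-1}$, where most of the difficulty lies, are taken from Oberdieck and Pixton \cite[Theorem 6.10]{OP23}. That evaluation rests on the quasimodularity and the holomorphic anomaly equation of \cite{OP18}, on Hain's formula, and on Faber's socle formula for $\lambda_g\lambda_{g-1}$ integrals in all genera. A second evaluation is due to Blomme \cite[Section 3.4]{Blo24}, who relies on Bousseau's work \cite{Bou19} on logarithmic invariants and refined tropical counts. The two answers are compared in \cite{BC25}.

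In this paper we obtain both parts from the integrability of the hierarchy. We collect the integrals into cohomology classes on $E^n$ and write down one relation between them, which depends on a class $\gamma\in H^{>0}(E)$ (Proposition \ref{prop:basic}). It is then read in three ways.
\begin{itemize}
\item For odd $\gamma$, it says that our classes are divisible by an explicit element of $H^2(E^n)$. This gives the vanishing for $\lambda_{g-2}$ and the dependence on the insertions.
\item For the point class, its component in $H^4(E^n)$ lowers the number of marked points. This leaves one unknown power series $C_g(q)$ in each genus.
\item Its component in $H^2(E^3)$ is a quadratic equation which determines the $C_g$ from genus $1$ and one number in genus $2$. The Eisenstein series solve it, by Fay's identity.
\end{itemize}
The formula for the potential follows in Theorem \ref{thm:main}. The results we quote are stated in Section \ref{sec:prelim}. The main one is the splitting formula of \cite{BSSZ15}, on which the construction of the hierarchy already depends.

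Several of the ideas have precedents. The splitting formulas were used to compute DR integrals recursively in \cite{BSSZ15}, where products of hyperbolic sines arise in a similar way, and in \cite{BR21}. The dimension count is that of \cite{RSS25}. The vanishing \eqref{eq:lambdag} and the use of Hain's formula come from \cite{OP23}. Proposition \ref{prop:odd} replaces two geometric arguments, the one with principal divisors in \cite{RSS25} and the reduction of odd to even insertions in \cite{OP23}. According to the introduction of \cite{OP23}, DeHority has announced a computation of the closely related quantum multiplication on the Hilbert schemes of $E\times\mathbb{C}$ by monodromy and the WDVV equation. Theta function identities are used to verify elliptic solutions of WDVV in \cite{Str08}.

\subsection*{Conventions and Notations}
\begin{itemize}
\item Cohomology has complex coefficients, and repeated Greek indices are summed.
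\item We write $\cxi=\sqrt{-1}$ and $D=q\frac{d}{dq}$, and $[z^k]f$ is the coefficient of $z^k$ in $f$.
\item The letter $A$ denotes a tuple of integers $(a_1,\dots,a_n)$ with zero sum, and $2g-2+n>0$.
\item We put $\zeta(z)=2\sinh(z/2)$ and $S(z)=\zeta(z)/z=\sum_{b\geq0}\frac{z^{2b}}{2^{2b}(2b+1)!}$.
\end{itemize}

\section{Definitions and standard facts}\label{sec:prelim}

\subsection{Gromov-Witten classes}
Choose a basis of $H^*(E)$ consisting of the unit $e_1$, classes $e_2,e_3\in H^1(E)$, and the point class $e_4=e_2e_3$. Let
\[
c_{g,n}(v_1\otimes\dots\otimes v_n)=\sum_{d\geq0}q^d\,\mathsf{src}_*\Big([\oM_{g,n}(E,d)]^{\mathrm{vir}}\prod_{i=1}^n\mathsf{ev}_i^*v_i\Big)\in H^*(\oM_{g,n})[\![q]\!],
\]
where $\mathsf{src}$ remembers the stabilized source curve. This class has degree $2g-2+\sum\deg v_i$, and in genus $0$ it is the number $\int_Ev_1\cdots v_n$.

We use the usual axioms \cite{KM94,Beh97}. Pulling back by a gluing map inserts the diagonal $\Delta\in H^2(E^2)$ at each node. Pulling back by the forgetful map $\mathsf{fg}$ inserts $e_1$. Integration along the universal curve gives the divisor equation
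\begin{equation}\label{eq:divisor}
\mathsf{fg}_*\,c_{g,n+1}(v\otimes\gamma)=\Big(\int_E\gamma\Big)Dc_{g,n}(v),\qquad\gamma\in H^{>0}(E).
\end{equation}
We also have
\begin{equation}\label{eq:lambdag}
\lambda_g\,c_{g,n}=0,\qquad g\geq1.
\end{equation}
Indeed, for $d>0$ a nonzero holomorphic form on $E$ pulls back to a nowhere vanishing section of the Hodge bundle. For $d=0$ the virtual class is $(-1)^g\lambda_g$ on $\oM_{g,n}\times E$, and $\lambda_g^2=0$ \cite{Mum83}.

\subsection{Double ramification cycle}
The class $\DR_g(A)\in H^{2g}(\oM_{g,n})$ is the pushforward of the virtual class of the space of rubber maps to $\mathbb{P}^1$ with zeros and poles prescribed by $A$. It is polynomial in $A$ \cite{Spe24}. It satisfies $\DR_0(A)=1$, $\DR_g(0,\dots,0)=(-1)^g\lambda_g$ and $\DR_g(A,0)=\mathsf{fg}^*\DR_g(A)$, see \cite{JPPZ17}.

A \emph{splitting} $\Gamma$ of $(g,A)$ consists of a decomposition $I\sqcup J=\{1,\dots,n\}$, a tuple $k=(k_1,\dots,k_\ell)$ of $\ell\geq1$ positive integers with sum $\sum_{i\in I}a_i$, and genera $g_1,g_2\geq0$ with $g_1+g_2+\ell-1=g$, such that
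\[
\chi_1\coloneqq2g_1-2+|I|+\ell>0,\qquad\chi_2\coloneqq2g_2-2+|J|+\ell>0.
\]
Put $m_\Gamma=k_1\cdots k_\ell/\ell!$. Let $\DR_\Gamma$ be the pushforward of $\DR_{g_1}(A_I,-k)\times\DR_{g_2}(A_J,k)$ by the map that glues the $\ell$ pairs of new points. Theorems 4 and 5 of \cite{BSSZ15} state that, for $a_s\neq0$,
\begin{align}
a_s\psi_s\DR_g(A)&=\sum_\Gamma\Big(\frac{\chi_2}{\chi_1+\chi_2}-\mathbf{1}_{s\in J}\Big)m_\Gamma\DR_\Gamma,\label{eq:split1}\\
a_s\psi_s\DR_g(A)&=\sum_\Gamma\big(\mathbf{1}_{l\in J}-\mathbf{1}_{s\in J}\big)m_\Gamma\DR_\Gamma\qquad\text{if }a_l=0,\label{eq:split2}
\end{align}
where $\mathbf{1}$ is the indicator of the condition in its subscript.

Hain's formula \cite{Hai13} is needed only for two points. Let $\delta_h\subset\oM_{g,2}$ be the divisor where the first point lies on a component of genus $h$ and the second on a component of genus $g-h$. Then
\begin{equation}\label{eq:hain}
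\DR_g(a,-a)\equiv\frac{a^{2g}}{2^g\,g!}\Big(\psi_1+\psi_2-\sum_{h=1}^{g-1}\delta_h\Big)^g
\end{equation}
modulo classes pushed forward by the gluing map $\oM_{g-1,4}\to\oM_{g,2}$. (The right-hand side is the contribution of the trees in \cite[Theorem 1]{JPPZ17}, and every other graph has a nonseparating edge.)

\subsection{DR hierarchy potential}
Let $u^\alpha=\sum_{a\in\mathbb{Z}}p^\alpha_ae^{\cxi ax}$ be a field with the parity of $e_\alpha$, let $u^\alpha_j=\partial_x^ju^\alpha$, and let $\int dx$ extract the constant Fourier coefficient. With $\Lambda(y)=\sum_{j=0}^gy^j\lambda_j$, the DR potential is
\begin{equation}\label{eq:potential}
\overline{G}=\sum_{g,n}\frac{(\cxi\hbar)^g}{n!}\sum_A\Big(\int_{\oM_{g,n}}\DR_g(A)\,\Lambda\big(\tfrac{-\varepsilon^2}{\cxi\hbar}\big)\,c_{g,n}(e_{\alpha_1}\otimes\dots\otimes e_{\alpha_n})\Big)p^{\alpha_1}_{a_1}\cdots p^{\alpha_n}_{a_n}.
\end{equation}
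To pass to the $u$-variables, one replaces $\cxi a_j$ by $\partial_x$ acting on the $j$-th field.

The potential determines the hierarchy by a general result of \cite{BR16}. Let $\mathcal{E}=\varepsilon\partial_\varepsilon+2\hbar\partial_\hbar+\sum_ju^\alpha_j\,\partial/\partial u^\alpha_j$. Then $\overline{G}_{1,1}=(\mathcal{E}-2)\overline{G}$, and the Hamiltonian densities are obtained from $G_{\alpha,-1}=(\int_Ee_\alpha e_\mu)u^\mu$ by the recursion $\partial_x(\mathcal{E}-1)G_{\alpha,d+1}=\hbar^{-1}[G_{\alpha,d},\overline{G}_{1,1}]$, in which the bracket is the quantum commutator.

\subsection{Eisenstein series}
Put $\sG_k=-\frac{B_k}{2k}+\sum_{d\geq1}\sigma_{k-1}(d)q^d$ for even $k\geq2$, and $\sG_k=0$ for odd $k$. In particular, $\sG_2=-\frac1{24}+q+\cdots$ and $\sG_4=\frac1{240}+q+\cdots$.

Let $\vartheta$ be the odd theta function of the lattice spanned by $2\pi\cxi$ and $\log q$, and let $\wp(y)=y^{-2}+\sG_4y^2+\cdots$ be its Weierstra\ss{} function. The Kronecker function has the expansion \cite[Section 3]{Zag91}
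\begin{equation}\label{eq:kronecker}
F(x,y)\coloneqq\frac{\vartheta'(0)\vartheta(x+y)}{\vartheta(x)\vartheta(y)}=\frac1x+\frac1y-2\sum_{k,l\geq0}D^{\min(k,l)}\sG_{|k-l|+1}\frac{x^ky^l}{k!\,l!}.
\end{equation}
It satisfies the classical identity $F(x,y)F(x,-y)=\wp(x)-\wp(y)$. It also satisfies Fay's identity (see for instance \cite{Mat18}): if $x_1+x_2+x_3=y_1+y_2+y_3=0$, then
\begin{equation}\label{eq:fay}
F(x_1,y_2)F(x_2,-y_1)+F(x_2,y_3)F(x_3,-y_2)+F(x_3,y_1)F(x_1,-y_3)=0.
\end{equation}

\section{Computation of the potential}

\subsection{The basic relation}
Define $Z_g(A)\in H^*(E^n)[\![q]\!]$ by Poincar\'e duality:
\[
\int_{E^n}Z_g(A)\,(v_1\times\dots\times v_n)=\int_{\oM_{g,n}}\DR_g(A)\,\Lambda(1)\,c_{g,n}(v_1\otimes\dots\otimes v_n).
\]
Since $\dim_{\mathbb{C}}\oM_{g,n}=3g-3+n$, the class $\lambda_j$ gives the component of $Z_g(A)$ of degree $2(j-g+2)$. So $Z_g(A)$ records all the integrals in \eqref{eq:potential}, and it lies in $H^0\oplus H^2\oplus H^4$. The class $Z_0(A)$ is the small diagonal of $E^3$ if $n=3$, and is zero otherwise.

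For even classes $Z'$ on $E^I\times E^\ell$ and $Z''$ on $E^J\times E^\ell$, let $Z'\circ Z''$ be their product on $E^n\times E^\ell$, pushed forward to $E^n$. The class $\Lambda(1)$ is multiplicative under gluing. Hence replacing $\DR_g(A)$ by $\DR_\Gamma$ in the definition of $Z_g(A)$ gives $Z'_\Gamma\circ Z''_\Gamma$, where
\[
Z'_\Gamma=Z_{g_1}(A_I,-k),\qquad Z''_\Gamma=Z_{g_2}(A_J,k).
\]
For $\gamma\in H^*(E)$ and any $B\in\mathbb{Z}^n$, put $\gamma(B)=\sum_ib_i\,\mathrm{pr}_i^*\gamma\in H^*(E^n)$.

The following relation is a form of the identity $[\overline{G}_{1,1},\overline{G}_{\alpha,0}]=0$ of \cite{BR16}. We derive it directly.

\begin{prop}\label{prop:basic}
For $A\neq0$ and $\gamma\in H^{>0}(E)$,
\begin{equation}\label{eq:basic}
(2g-2+n)\,\gamma(A)\,Z_g(A)=\Big(\int_E\gamma\Big)\sum_\Gamma m_\Gamma\big(\chi_1\,Z'_\Gamma\circ DZ''_\Gamma-\chi_2\,DZ'_\Gamma\circ Z''_\Gamma\big).
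\end{equation}
\end{prop}

\begin{proof}
Subtract \eqref{eq:split1} from \eqref{eq:split2} for the tuple $(A,0)$, with $l=n+1$. We get $\sum w_\Gamma m_\Gamma\DR_\Gamma=0$, where $w_\Gamma=\chi_1$ if $n+1\in J$ and $w_\Gamma=-\chi_2$ if $n+1\in I$. Integrate this against $\Lambda(1)\,c_{g,n+1}(v_1\otimes\dots\otimes v_n\otimes\gamma)$.

If the component carrying the last point is stable without that point, its DR cycle and its Hodge classes are pulled back by $\mathsf{fg}$, and \eqref{eq:divisor} applies. These terms give the right-hand side of \eqref{eq:basic}.

Otherwise that component is rational and carries the last point, one node, and one point $i$ with $a_i\neq0$. Its effect is to multiply $v_i$ by $\gamma$. Here $w_\Gamma m_\Gamma=-(2g-2+n)a_i$ for either sign of $a_i$, so these terms give minus the left-hand side.
\end{proof}

\subsection{Odd classes}
For $B\in\mathbb{Z}^n$, the class $\omega_B\coloneqq e_2(B)\,e_3(B)$ is the pullback of $e_4$ by the homomorphism $E^n\to E$, $x\mapsto\sum b_ix_i$. In particular,
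\begin{equation}\label{eq:omega}
\omega_{(a,-a)}=a^2\Delta,\qquad\int_{E^2}\omega_{(a,b)}\,\omega_{(c,d)}=(ad-bc)^2.
\end{equation}

\begin{prop}\label{prop:odd}
For $g\geq1$ we have $Z_g(A)=N_g(A)\,\omega_A$ for some $N_g(A)\in\mathbb{C}[\![q]\!]$. In particular, in positive genus only $\lambda_{g-1}$ contributes to \eqref{eq:potential}.
\end{prop}

\begin{proof}
By \eqref{eq:lambdag}, the class $Z_g(A)$ has no component in $H^4$, and it vanishes if $A=0$. If $A\neq0$, then $e_2(A)$ and $e_3(A)$ are linearly independent elements of degree one in the exterior algebra $H^*(E^n)$. By \eqref{eq:basic} both annihilate $Z_g(A)$, so their product divides it.
\end{proof}

From now on we take $g\geq1$ and $\gamma=e_4$ in \eqref{eq:basic}. The left-hand side has degree $4$. On the right, the terms with $g_1=g_2=0$ vanish because $DZ_0=0$. A term with exactly one rational component has degree $6-2\ell$, and vanishes unless that component has three special points. A term with no rational component has degree $4-2\ell$.

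\subsection{Reduction to two marked points}

\begin{lemma}\label{lem:two}
There are series $C_g\in\mathbb{C}[\![q]\!]$ such that $a^2N_g(a,-a)=\frac{2a^{2g}}{(2g)!}C_g$ for all $a$. Moreover, $C_1=\sG_2$ and $C_2(0)=\sG_4(0)$.
\end{lemma}

\begin{proof}
The series $a^2N_g(a,-a)$ is the integral of $\DR_g(a,-a)$ against $\lambda_{g-1}c_{g,2}(e_1\otimes e_4)$. The pullback of the latter class to $\oM_{g-1,4}$ is $\lambda_{g-1}c_{g-1,4}(e_1\otimes e_4\otimes\Delta)$. It vanishes by \eqref{eq:lambdag} for $g\geq2$, and for degree reasons for $g=1$. We may therefore substitute \eqref{eq:hain}, which proves the first claim.

For $g=1$, the string and dilaton equations give $C_1=\int_{\oM_{1,1}}c_{1,1}(e_4)$. The constant term is $-\int\lambda_1=-\frac1{24}$. The coefficient of $q^d$ is the number $\sigma_1(d)$ of isogenies of degree $d$ onto $E$.

For $g=2$, we use the same two equations, the vanishing $\lambda_1\lambda_2\delta_1=0$, and the value $\int_{\oM_2}\lambda_1\lambda_2=\frac1{5760}$ from \cite{Mum83}:
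\[
\frac{C_2(0)}{12}=\frac18\int_{\oM_{2,2}}(\psi_1+\psi_2)^2\lambda_1\lambda_2=\frac{2+2\cdot6+2}{8}\int_{\oM_2}\lambda_1\lambda_2=\frac1{12\cdot240}.\qedhere
\]
\end{proof}

Put $P_g(A)=a_1\cdots a_nN_g(A)$ and $\Pi_A(z)=\prod_i\zeta(a_iz)$. For $a_i\neq0$ put $t_i=\frac12\coth(a_iz/2)$.

\begin{prop}\label{prop:linear}
For $g\geq1$ and $n\geq2$ we have $P_g(A)=D^{n-2}C_g\cdot[z^{2g-2+n}]\Pi_A$.
\end{prop}

\begin{proof}
For $n=2$ this is Lemma \ref{lem:two}, since $\Pi_{(a,-a)}=2-2\cosh(az)$. Let $n\geq3$. We may assume that no $a_i$ vanishes, since otherwise both sides are zero. After reordering, $a_1+a_2\neq0$.

Let $A^{ij}$ be obtained from $A$ by merging $a_i$ and $a_j$ into the single entry $a_i+a_j$, and let $\Delta_{ij}$ be the class of $\{x_i=x_j\}\subset E^n$. In degree $4$, only the splittings with $\ell=1$ and a rational component contribute to \eqref{eq:basic}, so
\[
(2g-2+n)N_g(A)\,e_4(A)\,\omega_A=\sum_{i<j}(a_i+a_j)\,DN_g(A^{ij})\,\Delta_{ij}\,\omega_A.
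\]
Integrate over $E^2\times\{0\}^{n-2}$ using \eqref{eq:omega}, and multiply by $a_3\cdots a_n$. The result is
\[
(2g-2+n)(a_1+a_2)P_g(A)=(a_1+a_2)^2DP_g(A^{12})+\sum_{j\geq3}a_j\big(a_2\,DP_g(A^{1j})+a_1\,DP_g(A^{2j})\big).
\]
By induction on $n$, it is enough to check that
\[
(a_1+a_2)\,\partial_z\Pi_A=(a_1+a_2)^2\,\Pi_{A^{12}}+\sum_{j\geq3}a_j\big(a_2\Pi_{A^{1j}}+a_1\Pi_{A^{2j}}\big).
\]
We have $\partial_z\Pi_A=\Pi_A\sum a_it_i$ and $\Pi_{A^{ij}}=(t_i+t_j)\Pi_A$. Since $\sum_{j\geq3}a_j=-(a_1+a_2)$, each $t_i\Pi_A$ occurs on both sides with coefficient $(a_1+a_2)a_i$.
\end{proof}

\subsection{The two-point series}
In this subsection $n=3$ and $s_m=a_1^m+a_2^m+a_3^m$. Note that $s_1=0$ and $s_3=3a_1a_2a_3$.

\begin{lemma}\label{lem:quadratic}
For each $h\geq1$, the following polynomial identity holds on the plane $s_1=0$:
\begin{equation}\label{eq:quadratic}
\sum_{\substack{r+r'=h+1\\ r,r'\geq1}}s_{2r+1}s_{2r'+1}\Big(\frac{C_r\,D^2C_{r'}}{(2r-1)!\,(2r'+1)!}-\frac{DC_r\,DC_{r'}}{(2r)!\,(2r')!}\Big)+\frac{s_3\,s_{2h+1}}{6\,(2h+2)!}D^3C_h=0.
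\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat nonzero integers $a_i$. Consider the component of degree $2$ of \eqref{eq:basic} in genus $h+1$. The left-hand side is zero. On the right there are two kinds of terms, and in both of them one component carries a single marked point $i$.

First, let $\ell=1$, with genus $r\geq1$ on that component and $r'\geq1$ on the other. By \eqref{eq:omega}, for either sign of $a_i$ the term is
\[
a_i^3\big(2r\,N_r(a_i,-a_i)\,DN_{r'}(A)-(2r'+1)\,DN_r(a_i,-a_i)\,N_{r'}(A)\big)\,\omega_A.
\]
Since $\Pi_A=2\sum_i\sinh(a_iz)$, Proposition \ref{prop:linear} gives $P_{r'}(A)=\frac{2s_{2r'+1}}{(2r'+1)!}DC_{r'}$. After multiplication by $a_1a_2a_3$, these terms therefore add up to $4\omega_A$ times the sum in \eqref{eq:quadratic}.

Second, let $\ell=2$, with that component rational. The other component has genus $h$, and its tuple $B$ is obtained from $A$ by breaking $a_i$ into two nonzero parts of the same sign. After multiplication by $a_1a_2a_3$, the term is $\frac12|a_i|\,DP_h(B)\,\omega_A$. A geometric sum gives
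\[
\sum_{k=1}^{a-1}\zeta(kz)\,\zeta((a-k)z)=\zeta(az)\big(a\coth(az/2)-\coth(z/2)\big),\qquad a\geq1.
\]
Hence
\[
\sum_{i,B}\frac{|a_i|}{2}\,\Pi_B=\Pi_A\sum_ia_i^2t_i=s_2+\frac{2s_3}{3}\sum_i\frac{\cosh(a_iz)}{a_i}.
\]
The first equality uses $s_1=0$. The second uses $t_1\Pi_A=1+\cosh(a_1z)-\cosh(a_2z)-\cosh(a_3z)$ and $a_1^2-a_2^2-a_3^2=2a_2a_3$, together with their permutations. Now take the coefficient of $z^{2h+2}$. By Proposition \ref{prop:linear}, the terms of the second kind add up to $4\omega_A$ times the last term of \eqref{eq:quadratic}.
\end{proof}

\begin{lemma}\label{lem:fay}
The equations \eqref{eq:quadratic} also hold with $\sG_{2g}$ in place of each $C_g$.
\end{lemma}

\begin{proof}
Put $Q_m=\sum_{g\geq1}\frac{s_{2g+1}}{(2g+m-1)!}D^m\sG_{2g}$. The equations to be proved are the homogeneous components of $R=0$, where $R=Q_0Q_2-Q_1^2+\frac16s_3Q_3$. Regard the $a_i$ as small nonzero complex numbers. By \eqref{eq:kronecker} and $s_1=0$,
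\[
f(y)\coloneqq\sum_ia_i^2F(a_i,y/a_i)=\frac{s_3}{y}-2Q_0-2Q_1y-Q_2y^2-\frac{Q_3+s_{-1}\sG_4}{3}\,y^3+O(y^4).
\]
As $\frac23s_3s_{-1}=-s_2$, we get $[y^2]f(y)f(-y)=4R-s_2\sG_4$. On the other hand, rescaling $y$ by $a_ia_j$ in the $(i,j)$ term of the product shows that
\[
[y^2]f(y)f(-y)=[y^2]\sum_{i,j}F(a_i,a_jy)\,F(a_j,-a_iy).
\]
The six terms with $i\neq j$ form two copies of \eqref{eq:fay}. The terms with $i=j$ give $[y^2]\sum_i(\wp(a_i)-\wp(a_iy))=-s_2\sG_4$. Thus $R=0$.
\end{proof}

\begin{prop}\label{prop:eisenstein}
We have $C_g=\sG_{2g}$ for all $g\geq1$.
\end{prop}

\begin{proof}
Suppose not, and take the least $g$ for which $X\coloneqq C_g-\sG_{2g}=\sum X_dq^d$ is nonzero. By Lemma \ref{lem:two}, $g\geq2$. Subtract the equations of Lemma \ref{lem:fay} from those of Lemma \ref{lem:quadratic}. For $r<g$, the pairs $(r,g)$ and $(g,r)$ together leave $s_{2r+1}s_{2g+1}L_r/(2g+1)!$, where
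\[
L_r=\frac{\sG_{2r}\,D^2X}{(2r-1)!}-2(2g+1)\frac{D\sG_{2r}\,DX}{(2r)!}+2g(2g+1)\frac{X\,D^2\sG_{2r}}{(2r+1)!}.
\]
In particular, $h=g$ gives
\begin{equation}\label{eq:L1}
L_1+\frac{D^3X}{12(g+1)}=0.
\end{equation}
Let $X_dq^d$ be the lowest nonzero term of $X$. If $g=2$, then $d\geq1$ by Lemma \ref{lem:two}. The coefficient of $q^d$ in \eqref{eq:L1} is then $d^2(2d-3)X_d/72\neq0$, a contradiction.

If $g\geq3$, the case $h=g+1$ shows that $s_5s_{2g+1}L_2\in s_3s_{2g+3}\,\mathbb{C}[\![q]\!]$. The ratio $s_5s_{2g+1}/(s_3s_{2g+3})$ is not constant: it equals $5\cdot\frac{4^g-1}{4^{g+1}-1}<\frac54$ at $(2,-1,-1)$, and it tends to $\frac{5(2g+1)}{3(2g+3)}>\frac54$ at $(1,-1,0)$. So $L_2=0$. The coefficients of $q^1$ in \eqref{eq:L1} and in $L_2$ now give
\[
2g(2g+1)X_0=\frac{g-1}{4(g+1)}X_1,\qquad2g(2g+1)X_0=-\frac1{12}X_1.
\]
Hence $X_0=0$ and $d\geq1$. The coefficient of $q^d$ in $L_2$ is then $d^2X_d/1440\neq0$, again a contradiction.
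\end{proof}

\subsection{The closed formula}
Put
\[
\cS_\varepsilon=S(\varepsilon\partial_x),\qquad W_\varepsilon=\cS_\varepsilon(u^1_x)\,\cS_\varepsilon(u^4_x)+\cS_\varepsilon(u^2_x)\,\cS_\varepsilon(u^3_x),\qquad\mathcal{G}(\varepsilon,q)=\sum_{g\geq1}\varepsilon^{2g-2}\sG_{2g}(q).
\]
Write $(\sum f_j\varepsilon^j)\odot(\sum h_j\varepsilon^j)=\sum f_jh_j\varepsilon^j$ and $\operatorname{diag}_{\varepsilon,\varepsilon'}\sum f_{jk}\varepsilon^j(\varepsilon')^k=\sum f_{jj}\varepsilon^j$.

\begin{theorem}[Rossi, Shadrin and Singh \cite{RSS25}]\label{thm:main}
The DR potential of the elliptic curve, which determines its quantum DR hierarchy, is
\[
\overline{G}=\int\Big[\frac{(u^1)^2u^4}{2}+u^1u^2u^3+\cxi\hbar\,H\Big]dx,
\]
where
\begin{align*}
H&=\sum_{\substack{g\geq1\\ n\geq2}}\frac{\varepsilon^{2g-2}\,D^{n-2}\sG_{2g}}{2^{2g-2}(n-2)!}\sum_{b_1+\dots+b_n=g-1}\frac{u^1_{2b_1+1}u^4_{2b_2+1}+u^2_{2b_1+1}u^3_{2b_2+1}}{(2b_1+1)!\,(2b_2+1)!}\prod_{j=3}^n\frac{u^4_{2b_j}}{(2b_j+1)!}\\
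&=\big(W_\varepsilon\exp(\cS_\varepsilon(u^4)D)\big)\odot\mathcal{G}(\varepsilon,q)
=\operatorname{diag}_{\varepsilon,\varepsilon'}\big\{W_\varepsilon\,\mathcal{G}\big(\varepsilon',q\exp(\cS_\varepsilon(u^4))\big)\big\}.
\end{align*}
\end{theorem}

\begin{proof}
In genus $0$ only $n=3$ contributes, and it gives the cubic terms.

Let $g\geq1$. The terms with $n\leq1$ have $A=0$ and vanish. By Proposition \ref{prop:odd}, the other integrals in \eqref{eq:potential} are found by pairing the insertions with $N_g(A)\,\omega_A$. Up to reordering, the only ones that can be nonzero are
\begin{equation}\label{eq:integrals}
\begin{aligned}
\int_{\oM_{g,n}}\DR_g(A)\,\lambda_{g-1}\,c_{g,n}(e_1\otimes e_4^{\otimes(n-1)})&=a_1^2\,N_g(A),\\
\int_{\oM_{g,n}}\DR_g(A)\,\lambda_{g-1}\,c_{g,n}(e_2\otimes e_3\otimes e_4^{\otimes(n-2)})&=-a_1a_2\,N_g(A).
\end{aligned}
\end{equation}
When no $a_j$ vanishes, Propositions \ref{prop:linear} and \ref{prop:eisenstein} give
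\begin{equation}\label{eq:N}
N_g(A)=D^{n-2}\sG_{2g}\cdot[z^{2g-2}]\prod_{j=1}^nS(a_jz).
\end{equation}
By polynomiality, \eqref{eq:integrals} holds with this value for every $A$.

The two integrals enter \eqref{eq:potential} with the factors $1/(n-1)!$ and $1/(n-2)!$, respectively. In the first, write $a_1^2=-a_1(a_2+\dots+a_n)$ and use the symmetry in $a_2,\dots,a_n$. The $(g,n)$ term of $\overline{G}$ becomes
\[
\frac{\cxi\hbar\,(-\varepsilon^2)^{g-1}}{(n-2)!}\sum_A(\cxi a_1)(\cxi a_2)\,N_g(A)\,\big(p^1_{a_1}p^4_{a_2}+p^2_{a_1}p^3_{a_2}\big)\prod_{j=3}^np^4_{a_j}.
\]
The sign $(-1)^{g-1}$ is absorbed by replacing $S(a_jz)$ with $S(\cxi a_jz)$ in \eqref{eq:N}. In the $u$-variables this term is therefore
\[
\cxi\hbar\,\varepsilon^{2g-2}\int[z^{2g-2}]\Big(W_z\,\frac{(\cS_z(u^4)D)^{n-2}}{(n-2)!}\Big)\sG_{2g}\,dx.
\]
Expanding $\cS_z$ gives the first expression for $H$. Summing over $n$ gives the second. The third follows from $e^{wD}\sG_{2g}(q)=\sG_{2g}(qe^w)$.
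\end{proof}

\begin{remark}
Formulas \eqref{eq:integrals} and \eqref{eq:N} are the evaluation of \cite[Theorem 6.10]{OP23}, so that result has been reproved along the way, with the quasimodularity of the integrals as a consequence. For $h=1$, equation \eqref{eq:quadratic} is the Chazy equation $D^3\sG_2+24\,\sG_2D^2\sG_2-36\,(D\sG_2)^2=0$.
\end{remark}

\end{document}
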